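# Straightening smooth projective planes by averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hsu proved, using curve shortening flow, that every two-dimensional smooth projective plane can be deformed through smooth projective planes to the real projective plane. We give a short elementary proof. After small perturbations that make the plane standard near one line, a single averaging integral straightens the rest. No partial differential equation is used.

## 1. Introduction

A *double fibration* consists of closed connected surfaces $P$ and $L$, a closed 3-manifold $F$, and surjective submersions $\pi_P:F\to P$ and $\pi_L:F\to L$ such that $(\pi_P,\pi_L):F\to P\times L$ is an embedding. Everything is $C^\infty$. Elements of $F$ are called *flags*. The *lines* $\bar\ell=\pi_P(\pi_L^{-1}(\ell))\subset P$ and the *pencils* $\bar p=\pi_L(\pi_P^{-1}(p))\subset L$ are closed embedded 1-manifolds.

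A double fibration is a *two-dimensional smooth projective plane*, or briefly a *plane*, if

- for $\ell\ne\ell'$, the lines $\bar\ell,\bar\ell'$ meet exactly once, and transversally;
- for $p\ne p'$, the pencils $\bar p,\bar p'$ meet exactly once, and transversally.

This is the definition used in [Hs, §2.1]. The existence of four points with no three collinear is automatic: take two points on each of two lines, avoiding their intersection. By the implicit function theorem, joining distinct points and intersecting distinct lines are smooth operations. Conversely, smoothness of these operations implies the definition above [BoI].

A *homotopy of planes* is a smooth family $(\pi_P^t,\pi_L^t)$, $0\le t\le1$, each member of which is a plane.

**Theorem** (Hsu [Hs, Theorem 1.1]). *Every two-dimensional smooth projective plane is joined by a smooth homotopy of planes to one that is smoothly isomorphic to the real projective plane.*

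### Previous work

McKay [M] proved the analogue for regular four-dimensional planes, using pseudoholomorphic curves.

Hsu's proof evolves all lines by curve shortening flow. It relies on Grayson's long-time existence theorem [Gy], Gage's convergence theorem [Ga], and Angenent's theorems on zeros and intersections [An1, An2]. It then needs exponential estimates for all derivatives of the flow with respect to the initial curve, and a separate argument that the limit at infinite time does not degenerate.

Sabourau [S] reproved the case needed for geodesics of Zoll Finsler metrics. He requires weaker estimates, but uses the same flow and the theorems of Grayson, Gage and Angenent. Dobbins [D] straightens finite arrangements of pseudocircles, which is a different problem. I know of no earlier proof of the Theorem that avoids curve shortening flow.

### What is new

The statement is Hsu's, and the contribution here is the proof. It uses only calculus, ordinary differential equations, and basic differential topology: tubular neighbourhoods, Ehresmann's fibration theorem, and the degree of a circle map. Even the fact that $P$ is diffeomorphic to $\mathbb{RP}^2$ is a conclusion rather than an input. There are three steps.

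1. A small perturbation makes the plane *regular*, which is a local and open condition.
2. Cutting off two Taylor remainders makes it standard near one line.
3. The rest of the plane is then described by one function $h(\theta,p)$. Up to a normalizing factor, the homotopy is
$$\int_{-\pi/2}^{\pi/2}h(\theta+ta,p)\cos a\,da,\qquad 0\le t\le 1 .$$
One integration by parts shows that regularity is preserved. At $t=1$ the plane is exactly the standard one.

Several ingredients have precedents. Step 1 is an elementary relative of the perturbation of confoliations into contact structures [Al, ET]. Direction maps are treated as coverings in [LM] and [S]. The function $h$ resembles the enveloping functions of [BuI]. Lemma 2 is a simple instance of variation-diminishing convolution, in the spirit of Pólya and Schoenberg [PS]. No result from these works is used in the proof.

## 2. Regularity

A double fibration has *direction maps*
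$$\alpha_p:\bar p\to\mathbb P(T_pP),\quad \ell\mapsto T_p\bar\ell,
\qquad\qquad
\alpha_\ell:\bar\ell\to\mathbb P(T_\ell L),\quad p\mapsto T_\ell\bar p .$$
In a plane they are injective, by transversality. A continuous injection of a nonempty closed 1-manifold into a circle is a homeomorphism. So in a plane all lines and pencils are circles, and all direction maps are smooth homeomorphisms. The axioms do not say that they are diffeomorphisms, and we do not assume it.

Let $X$ and $Y$ be local nonvanishing vector fields on $F$, tangent to the fibres of $\pi_L$ and $\pi_P$ respectively. They are linearly independent. Put
$$\tau=X\wedge Y\wedge[X,Y].$$
Rescaling $X$ or $Y$ by a nonvanishing function multiplies $\tau$ by the square of that function. Call the double fibration *regular* if $\tau$ vanishes nowhere.

Take local coordinates $(x,y,z)$ on $F$, with $(x,y)$ coordinates on $P$ and $Xx\neq0$. After rescaling, $Y=\partial_z$ and $X=\partial_x+m\partial_y+n\partial_z$, where $m$ is the slope of $\bar\ell$ at $p$. Then
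$$\tau=(\partial_zm)\;\partial_x\wedge\partial_y\wedge\partial_z. \tag{1}$$
Thus regularity means that every $\alpha_p$ is a local diffeomorphism. Since $\tau$ is symmetric in $X$ and $Y$, it equally means that every $\alpha_\ell$ is one.

**The Wronskian test.** Let $(u,w)$ be local coordinates on one of $P,L$, and let $v=(v_1,v_2)$ be local coordinates on the other. Consider a piece of hypersurface $w=f(u,v)$ in $P\times L$. Its projection to $v$ is a submersion. Its projection to $(u,w)$ is a submersion exactly when $\partial_vf\ne0$, and then the direction map at $v$ is
$$u\mapsto\ker\partial_vf(u,v). \tag{2}$$
So both projections are submersions and the piece is regular if and only if
$$\operatorname{Wr}(f):=\det(\partial_vf,\ \partial_u\partial_vf)\neq0. \tag{3}$$

Along a deformation, regularity implies the global axioms.

**Lemma 1.** *A smooth family of double fibrations which is a plane for $t=0$ and is regular for $t>0$ is a homotopy of planes.*

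*Proof.* By Ehresmann's theorem, each line and each pencil moves by a smooth isotopy. Hence each $\alpha_p^t$ is a circle map of degree $\pm1$. For $t>0$ it is a local diffeomorphism, and therefore a diffeomorphism. So $\alpha^t_p$ is injective for all $t\geq 0$, which says that distinct lines are always transverse. The number of intersection points of two given lines is therefore independent of $t$, and equals one. The same argument applies to pencils. ∎

## 3. Step 1: making the plane regular

We show that any plane is the start of a homotopy that is regular for $t>0$.

**The sign of $\tau$.** In a coordinate box as in (1), $m$ is injective as a function of $z$. So $m(x,y,z')-m(x,y,z)$ has constant sign on the connected set $\{z<z'\}$. Hence $\partial_zm$ does not change sign in the box, and does not vanish identically on any $z$-interval.

It follows that the closed set $Z=\{\tau=0\}$ is nowhere dense and contains no fibre of $\pi_P$. By symmetry it contains no fibre of $\pi_L$. It also follows that the orientation defined by $\tau$ on $F\setminus Z$ extends over each box, and hence over $F$. Let $\omega$ be a volume form with this orientation. Take $X,Y$ of unit length for some metric on $F$, so that they are defined up to sign. Then
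$$J=\omega(X,Y,[X,Y])\ge0$$
is a function on $F$ with zero set $Z$.

**The perturbation.** Let $W$ be a vector field on $F$ with flow $\varphi_t$. Keep $\pi_P$ fixed and put $\pi_L^t=\pi_L\circ\varphi_t$. For small $t$ this is a double fibration, in which $X$ is replaced by $\varphi_t^*X$. The derivative of $\varphi_t^*X$ at $t=0$ is $V=[W,X]$. So $J$ is replaced by
$$J_t=J+tD(W)+O(t^2),\qquad D(W)=\omega(V,Y,[X,Y])+\omega(X,Y,[V,Y]).$$
It suffices to find $W$ with $D(W)=1$ near $Z$. Indeed, $J_t\geq t-O(t^2)$ then holds on a neighbourhood of $Z$, and outside that neighbourhood $J$ has a positive lower bound. Thus $J_t>0$ for all small $t>0$, and Lemma 1 applies.

The operator $D$ is linear and does not depend on the signs of $X$ and $Y$. We may therefore find $W$ on the four-sheeted cover of $F$ given by the choices of these signs, and then average it over the four sign changes. On this cover $X$ and $Y$ are globally defined. Their orbits are circles, none contained in the preimage of $Z$, which we again call $Z$.

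Choose a vector field $E$ with $\omega(X,Y,E)=1$. On an open set where $V=kE$ for a function $k$, we have
$$D(W)=\beta k-Yk,\qquad \beta=\omega(E,Y,[X,Y])+\omega(X,Y,[E,Y]).$$
So we need only solve, near $Z$, first for $k$ and then for $W$,
$$\beta k-Yk=1,\qquad\qquad [W,X]=kE .$$
These are linear ordinary differential equations along the orbits of $Y$ and of $X$, respectively. Both are solved in the same way.

Over a small disc $U$ in the base ($P$ or $L$, respectively), the orbits form finitely many products $U\times S^1$. If $U$ is small enough, each product contains a set $U\times I$ that misses $Z$, with $I$ an open arc. Cut $S^1$ at a point of $I$ and solve the equation on the resulting interval, smoothly in the parameter in $U$. Multiply the solution by a function on $S^1$ that vanishes near the cut and equals $1$ outside a compact subarc of $I$. The result is smooth over $U$ and solves the equation near $Z$.

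Finally, add up these local solutions with a partition of unity on the base. Its functions are constant on the orbits, so the sum still solves the equation near $Z$. This completes Step 1.

## 4. Step 2: making the plane standard near one line

From now on the plane is regular, so its direction maps are diffeomorphisms.

### Removing a remainder

Fix a smooth function $\chi$ supported in $(-1,1)$ and equal to $1$ on $[-\frac12,\frac12]$. Suppose an open part of $F$ is a graph $w=f(u,v)$. Let $a$ denote either of the variables $u,v$, and let $b$ denote the other. Suppose that $R(u,v)$ and $\partial_aR$ vanish at $a=0$, and put $R^\varepsilon=\chi(|a|/\varepsilon)R$.

For $b$ in a compact set, $R$ and $\partial_bR$ are $O(|a|^2)$, while $\partial_aR$ and $\partial_a\partial_bR$ are $O(|a|)$. Hence
$$R^\varepsilon,\quad\partial_uR^\varepsilon,\quad\partial_vR^\varepsilon,\quad\partial_u\partial_vR^\varepsilon\quad\text{are all } O(\varepsilon). \tag{4}$$

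Move the flag with coordinates $(u,v)$ to the graph of $f-tR^\varepsilon$, for $0\le t\le1$, and leave all other flags fixed. In both applications below, this move has compact support in the graph part of $F$. By (4), it changes the embedding $F\to P\times L$ by $O(\varepsilon)$ in $C^1$, and it changes $\operatorname{Wr}(f)$ by $O(\varepsilon)$. For small $\varepsilon$ it is therefore a homotopy of regular planes, by (3) and Lemma 1. It replaces $f$ by $f-R$ where $|a|\le\varepsilon/2$. We call this *removing $R$ near $a=0$*.

### The model

Write $e(x)=(\cos x,\sin x)$ and $e'(x)=(-\sin x,\cos x)$. Let $M$ be the Möbius band $\mathbb R^2/\big((x,y)\sim(x+\pi,-y)\big)$. Embed it in $\mathbb{RP}^2$ by $(x,y)\mapsto[e(x):y]$, so that $y=0$ is the line at infinity. Every other straight line has the form
$$\{[q:y]:\ q\cdot e'(\theta)=sy\}$$
for a unique $(\theta,s)\in M$. In $M$ its equation is $\sin(x-\theta)=sy$. It crosses $y=0$ at $x=\theta$, with $dx/dy=s$.

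### Straightening the lines close to a given line

Fix $\ell_0\in L$. A nearby line is a section of the normal bundle of $\bar\ell_0$ with exactly one zero, which is simple. So this bundle is nontrivial, and we can identify a tubular neighbourhood of $\bar\ell_0$ with $M$, with $\bar\ell_0=\{y=0\}$.

Let $\xi\in\mathbb R^2$ be a chart on $L$ centred at $\ell_0$. For small $\xi$ the lines are graphs
$$y=f(x,\xi),\qquad f(x+\pi,\xi)=-f(x,\xi),\qquad f(x,0)=0 .$$
Since $\alpha_{\ell_0}$ is a diffeomorphism, (2) gives $\partial_\xi f(x,0)=\rho(x)e(\phi(x))$. Here $\rho>0$ is $\pi$-periodic, and $\phi$ is a diffeomorphism of $\mathbb R$ with $\phi(x+\pi)=\phi(x)\pm\pi$. Use $(\phi(x),y/\rho(x))$ as new coordinates on the tubular neighbourhood, and call them $(x,y)$ again. Then
$$f(x,\xi)=\xi\cdot e(x)+R(x,\xi),$$
where $R$ and $\partial_\xi R$ vanish at $\xi=0$.

Remove $R$ near $\xi=0$. This is well defined on $M$, since $R(x+\pi,\xi)=-R(x,\xi)$. The line $\bar\ell_0$ does not move, and every line with $\xi$ small becomes the straight line $y=\xi\cdot e(x)$.

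### Labelling the lines

Give each $\ell\ne\ell_0$ the *label* $(\theta,s)\in M$ such that $\bar\ell$ crosses $y=0$ at $x=\theta$ with $dx/dy=s$. The intersection point depends smoothly on $\ell$, and the maps $\alpha_p$, $p\in\bar\ell_0$, form a smooth family of diffeomorphisms. So labelling is a diffeomorphism $L\setminus\{\ell_0\}\to M$.

Let $\Lambda(\ell)$ be the straight line with the same label as $\ell$, and let $\Lambda(\ell_0)$ be the line at infinity. Near $\ell_0$, the map $\Lambda$ sends $\xi$ to the line $y=\xi\cdot e(x)$, so it is a local diffeomorphism there too. Hence $\Lambda$ is a diffeomorphism from $L$ onto the space of straight lines in $\mathbb{RP}^2$.

Near $\ell_0$ we have $\xi=e'(\theta)/s$. So there is an $S>0$ such that $\bar\ell=\Lambda(\ell)$ whenever $|s|\ge S$.

### Straightening the other lines where they cross $\bar\ell_0$

The lines with $|s|\le S+1$ form a compact family, and each crosses $\bar\ell_0$ once, transversally. So for small $\delta>0$, each meets the band $|y|<\delta$ in a single graph
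$$x=\theta+\arcsin(sy)+\widetilde R(y,\theta,s).$$
The first two terms describe $\Lambda(\ell)$ in this band. By the definition of the label, $\widetilde R$ and $\partial_y\widetilde R$ vanish at $y=0$. Also $\widetilde R=0$ for $|s|\ge S$, and $\widetilde R(-y,\theta+\pi,-s)=\widetilde R(y,\theta,s)$. We may therefore remove $\widetilde R$ near $y=0$, taking $u=y$, $w=x$ and $v=(\theta,s)$. The labels do not change.

We now have a regular plane and a band $N=\{|y|<\eta\}\subset P$ such that
$$p\in\bar\ell\iff[e(x):y]\in\Lambda(\ell)\qquad\text{for all } p=(x,y)\in N,\ \ell\in L. \tag{5}$$

## 5. Step 3: averaging

**Lemma 2.** *Let $\gamma:\mathbb R\to\mathbb R^2$ be smooth, with $\det(\gamma(\theta_1),\gamma(\theta_2))\ne0$ whenever $0<\theta_2-\theta_1<\pi$. For $0<t\le1$, put*
$$\Gamma(\theta)=\int_{-\pi/2}^{\pi/2}\gamma(\theta+ta)\cos a\,da .$$
*Then $\det(\Gamma,\Gamma')$ vanishes nowhere.*

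*Proof.* Integration by parts gives
$$t\,\Gamma'(\theta)=\int_{-\pi/2}^{\pi/2}\gamma(\theta+tb)\sin b\,db.$$
Expand the determinant as a double integral and pair $(a,b)$ with $(b,a)$:
$$t\det(\Gamma,\Gamma')=\iint_{-\pi/2<a<b<\pi/2}\det\big(\gamma(\theta+ta),\gamma(\theta+tb)\big)\,\sin(b-a)\,da\,db .$$
The integrand has no zero on this connected domain, so the integral is nonzero. ∎

### The plane as one function

Let $A=P\setminus\bar\ell_0$. For $p\in A$ and $\theta\in\mathbb R$, let $(\theta,h(\theta,p))$ be the label of the line joining $p$ to the point $(\theta,0)$ of $\bar\ell_0$. The function $h$ is smooth, and the flags over $A$ form exactly the graph $s=h(\theta,p)$. It has three properties.

(a) $h(\theta+\pi,p)=-h(\theta,p)$.

(b) For $p=(x,y)\in N\cap A$, we have $h(\theta,p)=y^{-1}e(x)\cdot e'(\theta)$. This is (5).

(c) The covectors $\partial_ph(\theta_1,p)$ and $\partial_ph(\theta_2,p)$ are independent when $0<\theta_2-\theta_1<\pi$. Indeed, by (2) their kernels are the tangents of two distinct lines through $p$.

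### The homotopy

For $0\le t\le1$, define
$$h_t(\theta,p)=\frac1{c(t)}\int_{-\pi/2}^{\pi/2}h(\theta+ta,p)\cos a\,da,
\qquad c(t)=\int_{-\pi/2}^{\pi/2}\cos(ta)\cos a\,da>0 .$$
This is smooth in $(t,\theta,p)$, including at both ends of the time interval. It satisfies (a), and $h_0=h$. Since
$$e'(\theta+ta)=\cos(ta)\,e'(\theta)-\sin(ta)\,e(\theta)$$
and the last term is odd in $a$, property (b) gives $h_t=h$ for $p\in N\cap A$.

Move each flag over $A$ to the graph $s=h_t(\theta,p)$, keeping $(\theta,p)$ fixed, and leave the flags over $N$ where they are. The two prescriptions agree over $N\cap A$. They therefore define a smooth family of embeddings $F\to P\times L$.

By (c), Lemma 2 applies to $\gamma(\theta)=\partial_ph(\theta,p)$ in any chart of $A$. It gives $\operatorname{Wr}(h_t)\ne0$ for $0<t\le1$. By (3) and Lemma 1, the family is a homotopy of regular planes.

### The endpoint

By (a), the function $a\mapsto h(a,p)\cos(a-\theta)$ has period $\pi$. Also $c(1)=\pi/2$ and $\cos(a-\theta)=e'(a)\cdot e'(\theta)$. Hence
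$$h_1(\theta,p)=\frac2\pi\int_0^\pi h(a,p)\cos(a-\theta)\,da=Q(p)\cdot e'(\theta),
\qquad Q(p)=\frac2\pi\int_0^\pi h(a,p)\,e'(a)\,da .$$
On $N\cap A$ we have $h_1=h$, so $Q=e(x)/y$ there by (b). We can therefore define a smooth map $\Phi:P\to\mathbb{RP}^2$ by
$$\Phi=[Q:1]\ \text{ on }A,\qquad\qquad\Phi=[e(x):y]\ \text{ on }N .$$
By (5) and the formula for $h_1$, incidence in the final plane is given by
$$p\in\bar\ell\iff\Phi(p)\in\Lambda(\ell)\qquad\text{for all }p\in P,\ \ell\in L. \tag{6}$$

The map $\Phi$ is a local diffeomorphism. This is clear on $N$, and on $A$ we have $\det DQ=\operatorname{Wr}(h_1)\neq0$. It is injective by (6), because distinct points of a plane have distinct pencils. Its image is open and compact, so it is onto. Thus $(\Phi,\Lambda)$ is a smooth isomorphism from the final plane to the real projective plane.

Concatenate the homotopies of Steps 1–3, reparametrizing time so that they are stationary near the junctions. The result is a smooth homotopy of planes, and the Theorem is proved. ∎

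## 6. Remarks

**The form of the homotopy.** Hsu's homotopy keeps $\pi_L$ fixed, and ours can be put in that form. Lift $\partial_t$ through the submersion $(z,t)\mapsto(\pi_L^t(z),t)$ and integrate. This gives diffeomorphisms $\psi_t$ of $F$ with $\psi_0=\mathrm{id}$ and $\pi_L^t\circ\psi_t=\pi_L^0$. Now precompose both projections with $\psi_t$.

One can also end at the straight lines of any prescribed diffeomorphism $\Psi:P\to\mathbb{RP}^2$. Every diffeomorphism of $\mathbb{RP}^2$ is smoothly isotopic to the identity [Gm], so it suffices to append an isotopy from the identity to $\Psi^{-1}\circ\Phi$.

**Scope.** Our homotopy depends on choices, whereas Hsu's is canonical once a round metric is fixed. We do not reprove her results about curve shortening flow itself, such as [Hs, Corollary 1.2], nor the deformation retraction of [S]. Neither is part of the Theorem.

## References

[Al] S. J. Altschuler, *A geometric heat flow for one-forms on three dimensional manifolds*, Illinois J. Math. 39 (1995), 98–118.

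[An1] S. Angenent, *The zero set of a solution of a parabolic equation*, J. Reine Angew. Math. 390 (1988), 79–96.

[An2] S. Angenent, *Parabolic equations for curves on surfaces. Part II*, Ann. of Math. 133 (1991), 171–215.

[BoI] R. Bödi and S. Immervoll, *Implicit characterizations of smooth incidence geometries*, Geom. Dedicata 83 (2000), 63–76.

[BuI] D. Burago and S. Ivanov, *Boundary distance, lens maps and entropy of geodesic flows of Finsler metrics*, arXiv:1405.6372.

[D] M. G. Dobbins, *Grassmannians and pseudosphere arrangements*, J. Éc. polytech. Math. 8 (2021), 1225–1274.

[ET] Y. Eliashberg and W. Thurston, *Confoliations*, University Lecture Series 13, Amer. Math. Soc., 1998.

[Ga] M. Gage, *Curve shortening on surfaces*, Ann. Sci. École Norm. Sup. 23 (1990), 229–256.

[Gm] A. Gramain, *Le type d'homotopie du groupe des difféomorphismes d'une surface compacte*, Ann. Sci. École Norm. Sup. 6 (1973), 53–66.

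[Gy] M. Grayson, *Shortening embedded curves*, Ann. of Math. 129 (1989), 71–111.

[Hs] Y.-W. Hsu, *Curve shortening flow and smooth projective planes*, arXiv:1308.3537.

[LM] C. LeBrun and L. J. Mason, *Zoll manifolds and complex surfaces*, J. Differential Geom. 61 (2002), 453–535.

[M] B. McKay, *Smooth projective planes*, Geom. Dedicata 116 (2005), 157–202.

[PS] G. Pólya and I. J. Schoenberg, *Remarks on de la Vallée Poussin means and convex conformal maps of the circle*, Pacific J. Math. 8 (1958), 295–334.

[S] S. Sabourau, *Strong deformation retraction of the space of Zoll Finsler projective planes*, arXiv:1603.02129.
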